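# Minimizing Movement: A Short Proof of Fixed-Parameter Tractability

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a movement problem, agents on a graph must be relocated as cheaply as possible so that they form a prescribed kind of configuration. Demaine, Hajiaghayi, and Marx proved that such a problem is fixed-parameter tractable if the target configurations are closed under edge addition and the minimal ones have bounded treewidth, even with arbitrarily many facility and obnoxious agents. We give a short, deterministic, self-contained proof of this theorem in its full generality. We describe a solution by boundedly many variables, in such a way that making more of their values distinct never destroys feasibility. It then suffices to guess one bit position for each pair of variables and to run ordinary dynamic programming.

## 1 Introduction

Suppose that a few robots in a large building have to link up into a communication network. Some of them need a mobile relay at their side, and some cannot work where hazardous equipment is stored, so relays and equipment may have to be moved as well. The building is large and may hold many relays and much equipment, but the formation we want is small. We would therefore like to find the cheapest motion in time polynomial in the input, allowing any dependence on the size of the formation.

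Problems of this kind were first studied through approximation [5]. Demaine, Hajiaghayi, and Marx [6] then introduced a general model with *main* agents (the robots), *facility* agents (the relays), and *obnoxious* agents (the equipment). Their main algorithmic theorem gives a fixed-parameter algorithm for properties closed under edge addition whose minimal configurations have bounded treewidth. Later work on moving tokens considers other parameters and graph classes (see, e.g., [4, 9]), and we know of no other proof of this theorem.

In this paper, we give a simpler proof. Adjacencies and costs follow the structure of the target configuration, so dynamic programming can handle them. The difficulty lies in the remaining requirements: no vertex or agent may be used twice, and obnoxious agents evicted from one vertex of the configuration must not overcrowd another. With a suitable choice of variables, all these requirements say only that certain values do not coincide. Two numbers are different exactly when they differ in some bit, and we can afford to guess which bit.

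Section 2 states the theorem and compares the two proofs. The definitions are given in Section 3 and the proof in Section 4.

## 2 Main Result

Let $n$ be the input size, $k$ the number of main agents, and $\ell$ the permitted number of vertices in the target configuration. The following is Theorem 3.1 of [6], in the numbering of the arXiv version.

**Theorem 2.1.** *Let $\mathcal G$ be a regular multicolored graph property, closed under edge addition, whose edge-deletion minimal members have treewidth at most a constant $w\ge1$. Consider instances in which any two obnoxious agents with the same color and the same starting vertex have the same cost function. On these instances, a deterministic algorithm solves the movement problem for $\mathcal G$ in time $f(k,\ell)\cdot n^{O(1)}$, where $f$ is computable.*

Costs may be written in binary, and the numbers of facility and obnoxious agents are unrestricted. The simplified Theorem 2.1 of [6] is the special case with a single main color and one agent on each target vertex. The hardness theorems of [6] are separate results, which we do not revisit.

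The proof in [6] labels vertices and agents at random and estimates the probability that the labeling suits an optimal solution. It enumerates "schemes" that record how obnoxious agents travel inside the configuration. From a labeling and a scheme it builds a three-part embedding cost, which it minimizes by a weighted version of color coding [2], proved in an appendix. Derandomization is left to perfect hash families.

Our proof has no probability, hash families, schemes, or subgraph isomorphism algorithm. It consists of one elementary lemma and a direct encoding of the moves, and it uses no outside result. The price is a larger function $f$, which we do not try to optimize.

Several ingredients come from earlier work. From [6] we take the restriction to minimal configurations and two observations about obnoxious agents. First, identical agents that leave the configuration can share a destination. Second, it is harmless if an agent meant for a vertex of the configuration ends up outside it.

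Writing a disequality as a disjunction over bit positions is folklore. Abo Khamis et al. [1] use it for database queries, and they also express negative conditions through auxiliary variables that do not increase the width. Queries with disequalities are also treated in [7, 8, 11], and minimum-weight subgraphs of bounded treewidth in [12]. Lemma 4.1 below is a weighted statement in this tradition, phrased in the spirit of Monien's representative families [10], and its dynamic program is classical [3]. What we add is the encoding that lets this one lemma handle the whole movement problem.

## 3 Model and Definitions

We recall the model of [6], in which agents are called *pebbles*. There are finitely many colors, each declared to be *main*, *facility*, or *obnoxious*.

**Definition 3.1.** A *multicolored graph* $F$ is a graph with colored pebbles on its vertices, where a vertex may carry any number of pebbles. We write $n_F(v,\gamma)$ for the number of pebbles of color $\gamma$ on $v$. A multicolored graph $F'$ *dominates* $F$ if some isomorphism $\phi$ from the underlying graph of $F$ to that of $F'$ satisfies, for all $v$ and $\gamma$,

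- $n_{F'}(\phi(v),\gamma)= n_F(v,\gamma)$ if $\gamma$ is a main color;
- $n_{F'}(\phi(v),\gamma)\ge n_F(v,\gamma)$ if $\gamma$ is a facility color; and
- $n_{F'}(\phi(v),\gamma)\le n_F(v,\gamma)$ if $\gamma$ is an obnoxious color.

**Definition 3.2.** A *multicolored graph property* is a set $\mathcal G$ of multicolored graphs.

- It is *regular* if, for all $k$ and $\ell$, its members with at most $\ell$ vertices and at most $k$ main pebbles form a finite list that is computable from $k$ and $\ell$.
- It is *closed under edge addition* if adding an edge to a member always gives a member.
- A member is *edge-deletion minimal* if no other member arises from it by deleting edges.

**Definition 3.3.** An instance of the *movement problem* for $\mathcal G$ consists of

1. a multicolored graph $G$ with vertex set $V$ and pebble set $P$, having $k$ main pebbles;
2. a cost function $c_p:V\to\mathbb Z_{\ge0}\cup\{\infty\}$ for each $p\in P$, equal to $0$ at the starting vertex of $p$; and
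3. integers $\ell$ and $C$.

A *plan* is a map $m:P\to V$, and its *cost* is $\sum_{p\in P}c_p(m(p))$. The plan is *feasible* if, once every $p$ has moved to $m(p)$, some set $S$ of at most $\ell$ vertices holds all main pebbles and $G[S]$ dominates a member of $\mathcal G$. We are asked for a feasible plan of cost at most $C$.

**Remark 3.4.** The convention that staying in place is free is tacit in [6], whose proof leaves unneeded pebbles where they are. For a main or facility pebble it loses no generality: start the pebble at a vertex minimizing $c_p$ and subtract that minimum.

For obnoxious pebbles, the convention is necessary unless $\mathrm{FPT}=\mathrm W[1]$. Let $\mathcal G$ consist of all graphs with one main pebble per vertex and no other pebbles, so that its minimal members are edgeless. Given a graph $J$, take $k=\ell$ main pebbles of cost $0$ on $V(J)$ and $1$ elsewhere. For each edge $e$ of $J$, add a new vertex carrying an obnoxious pebble of cost $0$ at the two ends of $e$ and $1$ elsewhere. A feasible plan of cost $0$ exists if and only if $J$ has an independent set of size $k$.

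## 4 Main Algorithm

In this section, we prove Theorem 2.1. We begin with a lemma that does not mention pebbles.

**Lemma 4.1.** *Let $H$ be a graph of treewidth at most $w$ whose $r$ vertices are variables, each with a domain contained in $\{0,\dots,N-1\}$, where $N\ge2$. Let $\Phi$ be a sum of terms, one for each edge of $H$. Each term depends only on the two ends of its edge and is given as a table with entries in $\mathbb Z_{\ge0}\cup\{\infty\}$. For some computable $g$, we can compute with $g(r)\cdot N^{w+2}$ operations a list $L$ of assignments such that, for every assignment $\alpha$, some $\beta\in L$ satisfies*

(a) *$\Phi(\beta)\le\Phi(\alpha)$; and*

(b) *any two variables that have different values under $\alpha$ have different values under $\beta$.*

*Proof.* Assume $r\ge1$, and write all values in binary with $b=\lceil\log_2N\rceil$ bits. A *guess* chooses, for each pair of variables, a bit position and the bits that the two variables must have in that position. The only effect of a guess is to shrink the domains. For each guess that leaves all domains nonempty, we put into $L$ an assignment minimizing $\Phi$ over the shrunken domains.

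Given $\alpha$, consider the following guess. For each pair, choose a position in which its two values under $\alpha$ differ (any position if they are equal), and prescribe the bits of $\alpha$ there. Since $\alpha$ obeys this guess, the minimizer $\beta$ found for it satisfies (a). Since $\beta$ obeys it too, (b) holds.

With $s=r^2$, the inequality $b/s\le2^{b/s}$ bounds the number of guesses by
$$(4b)^s\le(4s)^s\,2^b\le(4s)^s\cdot2N .$$

Each minimization is the usual dynamic program. Find a tree decomposition of $H$ of width at most $w$ by brute force, and assign each term to a bag containing its variables. Let $B$ be a leaf bag with neighbor $B'$. The variables of $B\setminus B'$ occur only in terms assigned to $B$. Replace these terms by the minimum of their sum over those variables. This is a new term on $B\cap B'$; assign it to $B'$ and delete $B$. Repeat until one bag is left, minimize there, and trace back the optimal choices. Each bag requires examining at most $N^{w+1}$ tuples of values. □

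*Proof (of Theorem 2.1).* Call $F$ a *pattern* if it is an edge-deletion minimal member of $\mathcal G$ with at most $\ell$ vertices and exactly $k$ main pebbles. By regularity, we can list the patterns in time depending only on $k$ and $\ell$. A plan *realizes* $F$ if there is an injective map $\phi:V(F)\to V$, taking edges to edges, such that after the moves each vertex $\phi(v)$ holds

- at least $n_F(v,\gamma)$ pebbles of each main or facility color $\gamma$, and
- at most $n_F(v,\gamma)$ pebbles of each obnoxious color $\gamma$.

A plan is feasible if and only if it realizes a pattern. Indeed, if the plan is feasible, then deleting edges from the dominated member of $\mathcal G$ yields a realized pattern. Conversely, suppose that the plan realizes $F$, and let $S=\phi(V(F))$. As $F$ and $G$ both have $k$ main pebbles, the inequalities for main colors are equalities and $S$ holds all main pebbles. Adding to $F$ the further edges of $G[S]$ gives a member of $\mathcal G$ that $G[S]$ dominates.

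Fix a pattern $F$, and let $d$ be its number of obnoxious pebbles. We call its main and facility pebbles *slots*, and write $v(t)$ for the vertex of $F$ carrying slot $t$.

The pebbles of $G$ that have obnoxious color $\gamma$ and start on vertex $a$ form a *pile*. By hypothesis, the pebbles of a pile share a cost function. Order each pile arbitrarily, and split it into *batches*
$$B(a,\gamma,1),\ \dots,\ B(a,\gamma,d+1)$$
by putting its $j$th pebble into batch number $\min(j,d+1)$. Batches may be empty, and only the last can have more than one pebble.

We use three kinds of variables.

- For each $v\in V(F)$, the variable $x_v\in V$ is the location of $v$.
- For each slot $t$, the variable $y_t$ ranges over the pebbles of $G$ with the color of $t$. It is the pebble sent to $x_{v(t)}$.
- For each $v\in V(F)$, obnoxious color $\gamma$, and $1\le i\le d+1$, the variable $z_{v,\gamma,i}\in V\cup\{\bot\}$ is the destination of the batch $B(x_v,\gamma,i)$. The symbol $\bot$ is meant for empty batches, and we set $c_p(\bot)=\infty$ for all $p$.

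Let $e(a,a')$ be $0$ if $a$ and $a'$ are adjacent in $G$ and $\infty$ otherwise, and define
$$\Phi=\sum_{uv\in E(F)}e(x_u,x_v)\;+\;\sum_{t}c_{y_t}(x_{v(t)})\;+\;\sum_{v,\gamma,i}\Bigg(\sum_{p\in B(x_v,\gamma,i)}c_p(z_{v,\gamma,i})\Bigg).$$
Each term depends on two variables. The resulting graph $H$ is $F$ with a leaf $y_t$ attached to $x_{v(t)}$ and a leaf $z_{v,\gamma,i}$ attached to $x_v$, for all $t$ and all $(v,\gamma,i)$. Hence $H$ has treewidth at most $w$.

An assignment is *valid* if

(V1) the $x_v$ are pairwise different, and so are the $y_t$;

(V2) every $z_{v,\gamma,d+1}$ is different from every $x_u$; and

(V3) for every $u\in V(F)$ and obnoxious color $\gamma$, all but at most $n_F(u,\gamma)$ of the variables $z_{v,\gamma,i}$ (over all $v$ and $i$) are different from $x_u$.

These conditions only ask for values to be different. Therefore, **if $\alpha$ is valid and $\beta$ satisfies (b) of Lemma 4.1, then $\beta$ is valid.** It remains to match valid assignments with plans.

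**Claim 4.2.** *A valid assignment with $\Phi<\infty$ yields a plan of cost $\Phi$ that realizes $F$.*

*Proof.* Send each $y_t$ to $x_{v(t)}$, send each batch $B(x_v,\gamma,i)$ to $z_{v,\gamma,i}$, and leave all other pebbles in place. By (V1), no pebble receives two orders and $v\mapsto x_v$ is injective. As $\Phi$ is finite, this map takes edges to edges, no pebble is sent to $\bot$, and the plan costs exactly $\Phi$. The pebbles $y_t$ supply the required main and facility pebbles.

An obnoxious pebble that starts on none of the vertices $x_v$ does not move. Thus a pebble of obnoxious color $\gamma$ that ends on $x_u$ belongs to a batch $B(x_v,\gamma,i)$ with $z_{v,\gamma,i}=x_u$. Each such batch has at most one pebble by (V2), and there are at most $n_F(u,\gamma)$ such batches by (V3). □

**Claim 4.3.** *If a plan $m$ realizes $F$, then there is a valid assignment for which $\Phi$ is at most the cost of $m$.*

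*Proof.* Let $m$ realize $F$ through $\phi$, and let $S=\phi(V(F))$. Permuting the destinations within a pile changes neither the cost nor the final configuration. So we may assume that, in each pile, the pebbles ending in $S$ come first. At most $d$ obnoxious pebbles end in $S$, so none of them belongs to a last batch.

Set $x_v=\phi(v)$. For the slots, choose distinct pebbles $y_t$ of the right colors with $m(y_t)=x_{v(t)}$. If $B(x_v,\gamma,i)$ is empty, set $z_{v,\gamma,i}=\bot$. Otherwise, let $z_{v,\gamma,i}$ be a cheapest vertex, under the common cost function of this batch, among the destinations that $m$ gives to its pebbles.

Condition (V1) holds by construction, and (V2) holds because no pebble of a last batch ends in $S$. If $z_{v,\gamma,i}=x_u$, then $m$ sends a pebble of $B(x_v,\gamma,i)$ to $x_u$. The batches are disjoint and at most $n_F(u,\gamma)$ pebbles of color $\gamma$ end on $x_u$, so (V3) holds. Finally, the edge terms of $\Phi$ vanish, and the other terms charge each pebble $p$ at most once, by at most $c_p(m(p))$. □

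Number the elements of $V\cup P\cup\{\bot\}$ from $0$ to $N-1$. The algorithm is as follows.

1. For each pattern $F$, build $\Phi$ and compute the list $L$ of Lemma 4.1.
2. Among the valid assignments of finite value in all these lists, take one of least value.
3. If this value is at most $C$, output the plan of Claim 4.2. If it exceeds $C$, or there is no such assignment, report that there is no solution.

By Claim 4.2, any output is a feasible plan of cost at most $C$. Conversely, suppose that such a plan exists. It realizes some pattern $F$, so Claim 4.3 gives a valid $\alpha$ with $\Phi(\alpha)\le C$. The list for $F$ contains an assignment $\beta$ satisfying (a) and (b). Then $\beta$ is valid and $\Phi(\beta)\le C$, so the algorithm outputs a plan.

The number of patterns and the number $r$ of variables are bounded by computable functions of $k$ and $\ell$. Each table of $\Phi$ is built with $O(N^3)$ operations. Hence the algorithm performs $f(k,\ell)\cdot N^{w+2}$ operations in total. Every finite cost that it computes is a sum of at most $rN$ input costs, so the running time is $f(k,\ell)\cdot n^{O(1)}$ also for costs in binary. □

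## 5 Conclusions

Once obnoxious pebbles are grouped into batches, a movement problem becomes an optimization over the target pattern with some leaves attached. Its only further constraints ask for values to be different, and guessing bits preserves all such constraints at once. We close with two questions.

- Our algorithm tries $2^{O(r^2\log r)}\cdot N$ guesses for a pattern with $r$ variables. Is there an equally short deterministic algorithm that is single-exponential in the number of vertices and pebbles of the pattern?
- The hypothesis on obnoxious pebbles is used only in Claim 4.3. It cannot simply be dropped, as we see by starting each obnoxious pebble of Remark 3.4 at one end of its edge. Which weaker hypotheses on the cost functions within a pile keep the problem tractable?
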